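\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Od}{\mathrm{O}(d)}
\newcommand{\Om}{\mathrm{O}^-(d)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ps}{\mathcal{P}_2^*(\mathbb{R}^d)}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\CCM}{\mathsf{CCM}}
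\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Maximal Chirality and Self-Couplings in the Wasserstein Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral index of a distribution on $\RR^d$ is its normalized squared Wasserstein distance to its own mirror image, after optimal rigid alignment. The range of this index has been known only on the line. Coppersmith and Petitjean showed in 2005 that its supremum in the plane lies in $[1-1/\pi,\,1-1/(2\pi)]$, and for $d\geq 3$ the known interval is $[1/2,1]$. This work determines the supremum in every dimension. It equals $1-\frac d2\,\EE(2\theta_1^2-1)_+$, with $\theta$ uniform on the unit sphere, and is never attained. In particular, it is $1-1/\pi$ in the plane and $(3-\sqrt2)/2$ in space. The proof fixes the alignment matrix and bounds the resulting bilinear transport problem by a pairwise exchange argument, which we show is sharp for all orthogonal matrices at once. The same argument identifies the supremum of the continuous chirality measure of unlabeled point sets. Finally, we study how fast $n$-point clouds can approach maximal chirality. The gap is at least of order $1/\log^2 n$ for all $d\geq2$, and in the plane this order is achieved by a discrete logarithmic spiral.
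\end{abstract}

\maketitle

\section{Introduction}

An object is chiral if no rigid motion superposes it on its mirror image. Since some objects are visibly closer to being mirror symmetric than others, chemists have long sought to measure chirality on a continuous scale \cite{buda1992,zabrodsky1995,petitjean2003}. Optimal transport (OT) offers a natural way to do so. One represents the object by a probability distribution, reflects it, and records the cost of transporting it to the best aligned copy of the reflection. This leads to the chiral index of Petitjean \cite{petitjean2002}, which also serves in statistics as an asymmetry coefficient and as a basis for symmetry tests \cite{petitjean2020}.

To interpret a value on such a scale, however, one needs to know where the scale ends, and this has remained unknown in every dimension above one. The difficulty is that a distribution has two ways of resembling its mirror image, which interact. The mirror can be turned, and the mass can be rearranged. For example, consider a light atom far away from a heavy core. If the mirror passes near the atom, the atom is best matched with its own image. If it does not, the atom is better exchanged with part of the core. As we shall see, an analogue of this choice is available in every distribution, whether or not it has a core, and it alone determines maximal chirality.

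\subsection{The Chiral Index}

Let $\mu$ be a distribution on $\RR^d$ with mean $m_\mu$ and inertia $T(\mu)\coloneqq\int\|x-m_\mu\|^2d\mu(x)\in(0,\infty)$. Its chiral index is
\begin{equation}\label{eq:chi}
\chi(\mu)\coloneqq\frac{d}{4T(\mu)}\,\min_{\bQ\in\Om,\ t\in\RR^d}\W_2\big(\mu,(\bQ\,\cdot+\,t)_\sharp\mu\big)^2,
\end{equation}
where $\W_2$ is the 2-Wasserstein distance and $\Om$ is the set of orthogonal matrices with determinant $-1$. The index is invariant under similarities, takes values in $[0,1]$, and vanishes exactly when $\mu$ is achiral. The maximal chirality problem asks for
\[
K(d)\coloneqq\sup_\mu\chi(\mu).
\]
Petitjean \cite{petitjean2002} found $K(1)$, Coppersmith and Petitjean \cite{coppersmith2005} bounded $K(2)$, and Petitjean \cite{petitjean2008} treated higher dimensions. Their results, as summarized in \cite{petitjean2020}, are
\begin{equation}\label{eq:known}
K(1)=\frac12,\qquad 1-\frac1\pi\leq K(2)\leq1-\frac1{2\pi},\qquad \frac12\leq K(d)\leq1\quad(d\geq3).
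\end{equation}
To our knowledge, none of these intervals has been narrowed since.

\subsection{Contributions}

We solve the maximal chirality problem in all dimensions. Writing $\sigma$ for the uniform distribution on the unit sphere $\Sd$, Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:K_intro}
K(d)=1-\frac d2\int_{\Sd}(2\theta_1^2-1)_+\,d\sigma(\theta).
\end{equation}
Thus, the lower endpoint in \eqref{eq:known} is the correct one in the plane, $K(3)=(3-\sqrt2)/2\approx0.793$, and $K(d)$ tends to $1$ exponentially fast. The upper bound comes with an explicit positive remainder, so no distribution is maximally chiral.

Our approach is to hold the matrix in \eqref{eq:chi} fixed. What remains is an OT problem from $\mu$ to itself with a bilinear cost. For centered $\mu$ and any matrix $\bA$, we prove that
\begin{equation}\label{eq:pair_intro}
\max_{\pi\in\Pi(\mu,\mu)}\int\langle x,\bA y\rangle\,d\pi(x,y)\ \geq\ \frac12\,\EE\big\langle X-X',\bA(X-X')\big\rangle_+,
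\end{equation}
where $X,X'\sim\mu$ are independent. The coupling behind this bound is elementary: offer $X$ the partner $X'$, and carry out the exchange only if it benefits the pair. Averaged over all mirrors, the right-hand side of \eqref{eq:pair_intro} depends on $\mu$ only through its inertia, which gives the upper bound in \eqref{eq:K_intro}. Distributions spread over many separated scales show that nothing is lost. The argument applies to any compact family of symmetry operations (Theorem~\ref{thm:general}). It also shows that the continuous chirality measure of Zabrodsky and Avnir \cite{zabrodsky1995}, reported on a scale from $0$ to $100$, has supremum $50(3-\sqrt2)/3\approx26.43$ over unlabeled point sets in $\RR^3$ (Corollary~\ref{cor:ccm}).

We then turn to point clouds. Let $K_n(d)$ be the supremum of $\chi$ over uniform distributions on $n$ points. Theorem~\ref{thm:rate} shows that, for $d\geq2$, the gap $K(d)-K_n(d)$ lies between two negative powers of $\log n$, and identifies its order in the plane:
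\[
K_n(2)=1-\frac1\pi-\Theta\left(\frac1{\log^2n}\right).
\]
The slow convergence comes from two competing requirements. A nearly extremal cloud must be almost radial within each dyadic shell, since otherwise exchanges inside the shell improve on \eqref{eq:pair_intro}. It must also spread its inertia over many directions, since otherwise some mirror does better than average. With $n$ points, only $O(\log n)$ shells are available to reconcile the two.

\subsection{Literature Review}

Quantitative chirality measures are surveyed in \cite{buda1992,petitjean2003}. They compare an object either with its mirror image, as in \eqref{eq:chi}, or with the nearest achiral object, as in \cite{zabrodsky1992,zabrodsky1995}. The two types are linked by averaging an object with its aligned image \cite{zabrodsky1992,petitjean2006}, a device that we use in Section~\ref{subsec:ccm}.

The closest work to ours is \cite{coppersmith2005}. It shows that the optimal coupling of a planar sample can be taken symmetric, and derives the bounds on $K(2)$ in \eqref{eq:known}. The lower bound there comes from blocks of points whose radii and multiplicities form geometric progressions with a large ratio. Both of our constructions build on this example. Lemma~\ref{lem:scales} extends it to arbitrary dimensions and directions, while Proposition~\ref{prop:spiral} shows that in the plane the ratio can be kept equal to $2$, which is what yields the optimal rate.

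The minimization in \eqref{eq:chi} is an instance of Procrustes-Wasserstein alignment. Its reduction to a bilinear OT problem for each fixed matrix is standard \cite{petitjean2002,alvarez2019,grave2019}. A Gromov-Wasserstein distance that detects chirality was recently introduced in \cite{soubrier2026}, with an emphasis on metric, statistical, and computational properties.

\section{Background and Preliminaries}\label{sec:background}

This section fixes notation and rewrites the chiral index in terms of self-couplings.

\subsection{Notations}

We use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\|\cdot\|_\F$ for the Frobenius norm. Set $t_\pm\coloneqq\max\{\pm t,0\}$ and $\hat x\coloneqq x/\|x\|$, with $\hat0\coloneqq0$. The quadratic form of $\bA\in\RR^{d\times d}$ is $q_\bA(z)\coloneqq\langle z,\bA z\rangle$. For $v\in\Sd$, the reflection in $v^\perp$ is $\bR_v\coloneqq\bI-2vv^\intercal\in\Om$, and we abbreviate
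\[
q_v(z)\coloneqq q_{\bR_v}(z)=\|z\|^2-2\langle z,v\rangle^2.
\]
Two constants appear throughout:
\[
c_d\coloneqq\int(2\theta_1^2-1)_+\,d\sigma(\theta)>0,\qquad \kappa_d\coloneqq\int(1-2\theta_1^2)_+\,d\sigma(\theta)=1-\frac2d+c_d.
\]
By rotation invariance, every $z\in\RR^d$ satisfies
\begin{equation}\label{eq:averages}
\int q_v(z)\,d\sigma(v)=\Big(1-\frac2d\Big)\|z\|^2,\quad \int q_v(z)_-\,d\sigma(v)=c_d\|z\|^2,\quad \int q_v(z)_+\,d\sigma(v)=\kappa_d\|z\|^2.
\end{equation}

Let $\Ps$ be the set of Borel probability measures with $0<T(\mu)<\infty$, and write $M_1(\mu)\coloneqq\int\|x-m_\mu\|\,d\mu(x)$. An \emph{$n$-point cloud} is an element of $\Ps$ of the form $\frac1n\sum_{i=1}^n\delta_{x_i}$, where repetitions are allowed. The notation $\lesssim_d$ hides a positive factor that depends on $d$ alone, and $\lesssim$ hides an absolute one.

\subsection{Optimal Transport with Bilinear Cost}

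Denote by $\Pi(\mu,\nu)$ the couplings of $\mu$ and $\nu$, so that $\W_2(\mu,\nu)^2=\min_{\pi\in\Pi(\mu,\nu)}\int\|x-y\|^2d\pi$. A measure on $\RR^d\times\RR^d$ is \emph{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$. For $\mu\in\Ps$ and $\bA\in\RR^{d\times d}$, define
\[
h_\mu(\bA)\coloneqq\max_{\pi\in\Pi(\mu,\mu)}\int\big\langle x-m_\mu,\bA(y-m_\mu)\big\rangle\,d\pi(x,y).
\]
The maximum is attained because the integrand is continuous and bounded in absolute value by a multiple of $1+\|x\|^2+\|y\|^2$ \cite[Theorem 4.1]{villani2009}. The function $h_\mu$ is convex and finite, hence continuous, and is unchanged when $\mu$ is translated.

For $\bQ\in\Od$ and $\pi\in\Pi(\mu,\mu)$, expanding the square gives
\[
\int\|x-\bQ y-t\|^2d\pi=2T(\mu)-2\int\big\langle x-m_\mu,\bQ(y-m_\mu)\big\rangle\,d\pi+\|m_\mu-\bQ m_\mu-t\|^2.
\]
Consequently, $\min_t\W_2\big(\mu,(\bQ\,\cdot+\,t)_\sharp\mu\big)^2=2T(\mu)-2h_\mu(\bQ)$, and
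\begin{equation}\label{eq:variational}
\chi(\mu)=\frac d2\left(1-\max_{\bQ\in\Om}\frac{h_\mu(\bQ)}{T(\mu)}\right).
\end{equation}

\section{Sharp Bounds for Self-Couplings}\label{sec:structure}

By \eqref{eq:variational}, a distribution is highly chiral when $h_\mu$ is small on all of $\Om$. We now determine how small $h_\mu$ can be on any given compact set of orthogonal matrices. The three lemmas of this section are proved in Section~\ref{sec:proofs_structure}.

\subsection{Pairwise Exchanges}

Suppose that two particles at $x$ and $y$ are each matched with themselves. Matching them with each other instead changes the bilinear objective by $-q_\bA(x-y)$. The gain depends only on the difference $x-y$, and the next lemma collects it whenever it is positive.

\begin{lemma}[Pairwise exchange]\label{lem:exchange}
Let $\mu\in\Ps$ and $\bA\in\RR^{d\times d}$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
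\item For every symmetric $\lambda\in\Pi(\mu,\mu)$, we have
\[
h_\mu(\bA)\geq\int q_\bA(x-m_\mu)\,d\mu(x)+\frac12\int q_\bA(x-y)_-\,d\lambda(x,y).
\]
\item If $\bA$ is symmetric and $w\in L^1(\mu)$ satisfies $w(x)+w(y)\geq q_\bA(x-y)_-$ for all $x,y\in\spt(\mu)$, then
\[
h_\mu(\bA)\leq\int q_\bA(x-m_\mu)\,d\mu(x)+\int w\,d\mu.
\]
\end{enumerate}
\end{lemma}

Take $\lambda=\mu\otimes\mu$ in Item (i). Since $\int q_\bA(x-m_\mu)\,d\mu=\frac12\int q_\bA(x-y)\,d\mu\otimes\mu$ and $t+t_-=t_+$, we obtain \eqref{eq:pair_intro}. Equivalently,
\begin{equation}\label{eq:pair}
\frac{h_\mu(\bA)}{T(\mu)}\geq\int q_\bA(\theta)_+\,d\nu_\mu(\theta),\qquad\forall\bA\in\RR^{d\times d},
\end{equation}
where $\nu_\mu\in\cP(\Sd)$ is the pushforward of $\frac{\|x-y\|^2}{2T(\mu)}\,d\mu\otimes\mu(x,y)$ under $(x,y)\mapsto\frac{x-y}{\|x-y\|}$.

A coupling that moves mass further than $\mu\otimes\mu$ does gives a better bound on average over mirrors. The available improvement is measured by $h_\mu(-\bI)$, which is always positive.

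\begin{lemma}[Negative self-correlation]\label{lem:anti}
Every $\mu\in\Ps$ satisfies $h_\mu(-\bI)\geq M_1(\mu)^2/(4d)$.
\end{lemma}

\subsection{Separated Scales}

To see that \eqref{eq:pair} is sharp, we place atoms of equal inertia at rapidly increasing distances from a core, in the manner of \cite{coppersmith2005}. Atoms at different scales then gain almost nothing from each other.

\begin{lemma}[Separated scales]\label{lem:scales}
Let $\nu\in\cP(\Sd)$, and let $N\geq2$ and $n\geq(N+1)^{2N}$ be integers. There exists an $n$-point cloud $\mu$ such that
\[
\frac{h_\mu(\bQ)}{T(\mu)}\leq\int q_\bQ(\theta)_+\,d\nu(\theta)+2\sqrt{\frac dN}+\frac4N,\qquad\forall\bQ\in\Od.
\]
\end{lemma}

Together, the two bounds remove the couplings from the extremal problem.

\begin{theorem}[Least symmetric distributions]\label{thm:general}
For every nonempty compact $\cQ\subset\Od$, we have
\[
\inf_{\mu\in\Ps}\,\max_{\bQ\in\cQ}\frac{h_\mu(\bQ)}{T(\mu)}=\inf_{\nu\in\cP(\Sd)}\,\max_{\bQ\in\cQ}\int q_\bQ(\theta)_+\,d\nu(\theta).
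\]
The left-hand side is unchanged if $\mu$ is restricted to point clouds. If $\cQ$ is invariant under conjugation by $\Od$, then the infimum on the right is attained at $\nu=\sigma$.
\end{theorem}

\begin{proof}
The inequality $\geq$ follows from \eqref{eq:pair}, and the reverse inequality, along point clouds, follows from Lemma~\ref{lem:scales} with $N\to\infty$. If $\cQ$ is conjugation invariant, fix $\bQ\in\cQ$ and let $\bU$ be Haar distributed on $\Od$. For any $\nu$,
\[
\max_{\bQ'\in\cQ}\int q_{\bQ'}(\theta)_+\,d\nu\geq\EE\int q_{\bU^\intercal\bQ\bU}(\theta)_+\,d\nu=\int\EE\,q_\bQ(\bU\theta)_+\,d\nu=\int q_\bQ(\theta)_+\,d\sigma.\qedhere
\]
\end{proof}

\section{Maximal Chirality}\label{sec:main}

We now specialize to orientation-reversing matrices, first for the chiral index and then for the continuous chirality measure.

\subsection{Supremum of the chiral index}

The next theorem is our main result.

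\begin{theorem}[Maximal chirality]\label{thm:main}
For every $d\geq1$, the following hold.
\begin{enumerate}[leftmargin=*]
\item \textbf{Exact value:} $K(d)=\frac d2(1-\kappa_d)=1-\frac d2c_d$.
\item \textbf{Remainder:} Every $\mu\in\Ps$ satisfies
\begin{equation}\label{eq:remainder}
K(d)-\chi(\mu)\ \geq\ \frac{d\,c_d}{2}\cdot\frac{h_\mu(-\bI)}{T(\mu)}\ \geq\ \frac{c_d}{8}\cdot\frac{M_1(\mu)^2}{T(\mu)}.
\end{equation}
In particular, the supremum is not attained.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda$ be an optimal coupling for $h_\mu(-\bI)$. As the objective is symmetric in $(x,y)$, we may take $\lambda$ symmetric, and it satisfies $\int\|x-y\|^2d\lambda=2T(\mu)+2h_\mu(-\bI)$. Apply Lemma~\ref{lem:exchange}(i) with this $\lambda$ and $\bA=\bR_v$, and average over $v$ using \eqref{eq:averages}:
\[
\max_{\bQ\in\Om}h_\mu(\bQ)\geq\int h_\mu(\bR_v)\,d\sigma(v)\geq\Big(1-\frac2d\Big)T(\mu)+\frac{c_d}2\int\|x-y\|^2d\lambda=\kappa_dT(\mu)+c_d\,h_\mu(-\bI).
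\]
By \eqref{eq:variational} and Lemma~\ref{lem:anti}, this proves \eqref{eq:remainder} with $\frac d2(1-\kappa_d)$ in place of $K(d)$.

It remains to show that $K(d)\geq\frac d2(1-\kappa_d)$. Any $\bQ\in\Om$ has a unit eigenvector $v$ with eigenvalue $-1$, and acts isometrically on $v^\perp$. Hence $q_\bQ\leq q_v$ pointwise, and $\int q_\bQ(\theta)_+\,d\sigma(\theta)\leq\kappa_d$. Theorem~\ref{thm:general} with $\cQ=\Om$ and \eqref{eq:variational} complete the proof.
\end{proof}

\begin{remark}[Values and asymptotics]
For $d\geq2$, the coordinate $\theta_1$ has density $\gamma_d(1-t^2)^{(d-3)/2}$ on $[-1,1]$, where $\gamma_d=\Gamma(\frac d2)/\big(\sqrt\pi\,\Gamma(\frac{d-1}2)\big)$. The substitution $u=2t^2-1$ gives
\[
1-K(d)=d\,\gamma_d\,2^{-d/2}\int_0^1\frac{u(1-u)^{(d-3)/2}}{\sqrt{1+u}}\,du.
\]
Therefore
\[
K(2)=1-\frac1\pi\approx0.682,\qquad K(3)=\frac{3-\sqrt2}2\approx0.793,\qquad K(4)=\frac32-\frac2\pi\approx0.863.
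\]
As $d\to\infty$, the integral is asymptotic to $4/d^2$ and $\gamma_d\sim\sqrt{d/(2\pi)}$, so $1-K(d)\sim\sqrt{8/(\pi d)}\;2^{-d/2}$. For $d=1$ we have $c_1=1$, which recovers $K(1)=1/2$.
\end{remark}

\begin{remark}[Maximizing sequences]
By \eqref{eq:remainder}, any sequence of centered distributions with unit inertia and $\chi\to K(d)$ has first absolute moment tending to zero. Its mass collapses to the origin while its inertia escapes to infinity. The core in the construction of Lemma~\ref{lem:scales} is thus unavoidable.
\end{remark}

\subsection{Continuous chirality measure}\label{subsec:ccm}

Let $\mu=\frac1n\sum_{i=1}^n\delta_{x_i}$ be a point cloud. With the inertia as normalization, its continuous chirality measure \cite{zabrodsky1995} is
\[
\CCM(\mu)\coloneqq\frac{100}{T(\mu)}\,\inf_{y_1,\ldots,y_n}\frac1n\sum_{i=1}^n\|x_i-y_i\|^2,
\]
where the infimum is over configurations for which $\frac1n\sum_i\delta_{y_i}$ is invariant under some orientation-reversing isometry. The points are unlabeled here, so the isometry may permute them freely. We do not treat variants in which atom types or bonds restrict the permutations.

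\begin{corollary}[Range of the continuous chirality measure]\label{cor:ccm}
The supremum of $\CCM$ over all point clouds in $\RR^d$ equals $100K(d)/d$. It is $50(1-1/\pi)\approx34.08$ for $d=2$ and $50(3-\sqrt2)/3\approx26.43$ for $d=3$.
\end{corollary}

\begin{proof}
Suppose that $\eta=\frac1n\sum_i\delta_{y_i}$ is invariant under an orientation-reversing isometry $g$. The triangle inequality gives $\W_2(\mu,g_\sharp\mu)^2\leq4\W_2(\mu,\eta)^2\leq\frac4n\sum_i\|x_i-y_i\|^2$. Thus $\CCM(\mu)\geq100\chi(\mu)/d$. By Theorem~\ref{thm:general}, the supremum of $\chi$ over point clouds is $K(d)$, which proves the lower bound.

For the upper bound, we implement the exchange by an involution. Center $\mu$ and index its points by $\mathbb Z/n\mathbb Z$. Given $v\in\Sd$ and $s\in\mathbb Z/n\mathbb Z$, set $\tau(i)=s-i$ if $q_v(x_i-x_{s-i})<0$, and $\tau(i)=i$ otherwise. Then $\tau$ is an involution, and
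\[
C(v,s)\coloneqq\frac1n\sum_i\langle x_i,\bR_vx_{\tau(i)}\rangle=\frac1n\sum_iq_v(x_i)+\frac1{2n}\sum_iq_v(x_i-x_{s-i})_-.
\]
By \eqref{eq:averages}, the average of $C(v,s)$ over $v$ and $s$ is $\kappa_dT(\mu)$, so some choice has $C(v,s)\geq\kappa_dT(\mu)$. The points $y_i=\frac12(x_i+\bR_vx_{\tau(i)})$ satisfy $\bR_vy_i=y_{\tau(i)}$, and
\[
\frac1n\sum_i\|x_i-y_i\|^2=\frac{T(\mu)-C(v,s)}2\leq\frac{1-\kappa_d}2\,T(\mu)=\frac{K(d)}d\,T(\mu).\qedhere
\]
\end{proof}

\section{Convergence Rates for Point Clouds}\label{sec:rate}

Since $K(d)$ is not attained, it is natural to ask how many points are needed to come close to it. Recall that $K_n(d)$ is the supremum of $\chi$ over $n$-point clouds.

\begin{theorem}[Maximal chirality of point clouds]\label{thm:rate}
For $d\geq2$ and $n\geq3$, the following hold.
\begin{enumerate}[leftmargin=*]
\item \textbf{All dimensions:} $\displaystyle\frac1{\log^2n}\lesssim_dK(d)-K_n(d)\lesssim_d\sqrt{\frac{\log\log n}{\log n}}$.
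\item \textbf{Sharp planar rate:} $\displaystyle\frac1{\log^2n}\lesssim1-\frac1\pi-K_n(2)\lesssim\frac1{\log^2n}$.
\end{enumerate}
\end{theorem}

Both upper bounds are trivial for bounded $n$. For large $n$, the one in Item (1) follows from Lemma~\ref{lem:scales} with $\nu=\sigma$ and the largest admissible $N$, which is of order $\log n/\log\log n$. The rest of the proof has three steps:
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item Refine the exchange argument to show that a nearly extremal cloud is almost radial within each dyadic shell (Section~\ref{subsec:shells}).
\item Show that its directions cannot concentrate on few small caps, and compare this with Step (i) to obtain the lower bounds (Section~\ref{subsec:spread}).
\item Construct a planar spiral that matches the lower bound (Section~\ref{subsec:spiral}).
\end{enumerate}
Each step uses one technical lemma, whose proof is given in Section~\ref{sec:proofs_rate}.

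\subsection{Concentration within dyadic shells}\label{subsec:shells}

Fix $d\geq2$ and an $n$-point cloud $\mu$, normalized so that $m_\mu=0$ and $T(\mu)=1$. Set
\[
M\coloneqq M_1(\mu),\qquad\epsilon\coloneqq\frac2d\big(K(d)-\chi(\mu)\big),\qquad\delta\coloneqq\epsilon+4M^2.
\]
By \eqref{eq:variational} and \eqref{eq:remainder}, respectively,
\begin{equation}\label{eq:delta}
h_\mu(\bR_v)\leq\kappa_d+\epsilon\quad\text{for all }v\in\Sd,\qquad\text{and}\qquad\delta\lesssim_d\epsilon.
\end{equation}
Let $L\coloneqq\lceil\log_2n\rceil$ and define
\[
A_0\coloneqq\{\|x\|\leq2M\},\qquad A_j\coloneqq\{2^jM<\|x\|\leq2^{j+1}M\},\quad j=1,\ldots,L.
\]
All points of the cloud have norm at most $\sqrt n$, so $1=T(\mu)\leq\sqrt nM$ and these sets cover $\spt(\mu)$. Markov's inequality gives $\mu(A_0)\geq\frac12$. In this subsection and the next, sums over $j$ range over the shells with $j\geq1$ and $\mu(A_j)>0$.

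Write $\mu_j$ for the restriction of $\mu$ to $A_j$. Let $\nu\in\cP(\Sd)$ and $\nu_j$ be the pushforwards of $\|x\|^2d\mu$ and $\|x\|^2d\mu_j$ under $x\mapsto\hat x$, and let $I_j$ be the mass of $\nu_j$. Since $\int_{A_0}\|x\|^2d\mu\leq2M^2$,
\begin{equation}\label{eq:shell_mass}
\sum_jI_j\geq1-\delta/2.
\end{equation}

\begin{proposition}[Structure of nearly extremal clouds]\label{prop:shells}
In the above setting, we have
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $F(v)\coloneqq\int q_v(\theta)_+\,d\nu(\theta)\leq\kappa_d+\delta$ for every $v\in\Sd$;
\item $\sum_jI_j^{-1}\int\|\theta-\theta'\|^2\,d\nu_j\otimes\nu_j(\theta,\theta')\lesssim_d\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The advantage of exchanging $x$ with $y$, over exchanging each of them with the origin, is
\[
\Phi_v(x,y)\coloneqq q_v(x-y)_--q_v(x)_--q_v(y)_-.
\]
If $\|y\|\leq\|x\|$, then $|q_v(x-y)-q_v(x)|\leq2\|x\|\|y\|+\|y\|^2$ and $|q_v(y)|\leq\|y\|^2$. By symmetry, it follows that $|\Phi_v(x,y)|\leq4\|x\|\|y\|$ for all $x,y$.

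Let $\lambda_0\coloneqq\sum_j\mu_j\otimes\mu_j/\mu(A_j)$, whose marginals are the restriction of $\mu$ to the complement of $A_0$. Let $\lambda_v$ be the restriction of $\lambda_0$ to the symmetric set $\{\Phi_v>0\}$, and let $\mu_v$ be $\mu$ minus the marginal of $\lambda_v$. Then $0\leq\mu_v\leq\mu$ and $\mu_v(\RR^d)\geq\frac12$, and
\[
\lambda\coloneqq\lambda_v+\frac{\mu_v\otimes\mu_v}{\mu_v(\RR^d)}
\]
is a symmetric element of $\Pi(\mu,\mu)$. Lemma~\ref{lem:exchange}(i) and the bound on $|\Phi_v|$ yield
\[
h_\mu(\bR_v)\geq\int q_v(x)_+\,d\mu+\frac12\int\Phi_v\,d\lambda\geq F(v)+\frac12\int(\Phi_v)_+\,d\lambda_0-4M^2.
\]
With \eqref{eq:delta}, we get $F(v)+\frac12\int(\Phi_v)_+\,d\lambda_0\leq\kappa_d+\delta$, which proves Item (i). As $\int F\,d\sigma=\kappa_d$, averaging over $v$ also gives
\begin{equation}\label{eq:Psi}
\int\Psi\,d\lambda_0\leq2\delta,\qquad\text{where}\quad\Psi(x,y)\coloneqq\int\Phi_v(x,y)_+\,d\sigma(v).
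\end{equation}
The next lemma, proved in Section~\ref{subsec:angle_proof}, shows that $\Psi$ detects the angle between points of comparable norm.

\begin{lemma}[Angular gain]\label{lem:angle}
If $d\geq2$ and $0<\|y\|\leq\|x\|\leq2\|y\|$, then $\Psi(x,y)\gtrsim_d\|x\|^2\|\hat x-\hat y\|^2$.
\end{lemma}

With $r_j=2^jM$, we have $I_j\geq r_j^2\mu(A_j)$, and $\|x\|^2\|y\|^2\leq16r_j^4$ for $x,y\in A_j$. Therefore
\[
\frac1{I_j}\int\|\theta-\theta'\|^2d\nu_j\otimes\nu_j\leq\frac{16r_j^2}{\mu(A_j)}\int\|\hat x-\hat y\|^2d\mu_j\otimes\mu_j\lesssim_d\frac1{\mu(A_j)}\int\Psi\,d\mu_j\otimes\mu_j.
\]
Summing over $j$ and using \eqref{eq:Psi} proves Item (ii).
\end{proof}

\subsection{Spread of directions and the lower bound}\label{subsec:spread}

Item (ii) of Proposition~\ref{prop:shells} says that $\nu$ is close to a measure with at most $L$ atoms. An atom of $\nu$ creates a kink in $F$, whereas Item (i) says that $F$ barely exceeds its mean. Quantifying this conflict gives the lower bounds in Theorem~\ref{thm:rate}.

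\begin{proposition}[Lower bound on the gap]\label{prop:lower}
For $d\geq2$, every $n$-point cloud $\mu$ satisfies $K(d)-\chi(\mu)\gtrsim_d1/\log^2n$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{subsec:shells}, and for $a\in(0,\frac12]$ set $D_a\coloneqq\{(\theta,\theta'):\|\theta-\theta'\|\leq a\}$. The following estimate is proved in Section~\ref{subsec:spread_proof}.

\begin{lemma}[Non-concentration]\label{lem:spread}
Let $d\geq2$ and $\delta\geq0$. If $\nu\in\cP(\Sd)$ satisfies $\int q_v(\theta)_+\,d\nu(\theta)\leq\kappa_d+\delta$ for all $v\in\Sd$, then $\nu\otimes\nu(D_a)\lesssim_da+\delta/a$ for all $a\in(0,\frac12]$.
\end{lemma}

Let $P_j\coloneqq\nu_j\otimes\nu_j(D_a)/I_j^2\in[0,1]$. Markov's inequality and Proposition~\ref{prop:shells}(ii) give $\sum_jI_j(1-P_j)\lesssim_d\delta/a^2$. By \eqref{eq:shell_mass}, there is thus a constant $C_1\geq1$, depending only on $d$, with $\sum_jI_jP_j\geq1-C_1\delta/a^2$. Since there are at most $L$ shells, the Cauchy--Schwarz inequality implies
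\[
\nu\otimes\nu(D_a)\geq\sum_jI_j^2P_j\geq\sum_j(I_jP_j)^2\geq\frac1L\Big(1-\frac{C_1\delta}{a^2}\Big)_+^2.
\]
On the other hand, Proposition~\ref{prop:shells}(i) and Lemma~\ref{lem:spread} bound the left-hand side by $C_2(a+\delta/a)$, where $C_2\geq1$ depends only on $d$.

Choose $a=1/(8C_2L)$. If $\delta\leq a^2/(2C_1)$, these two bounds would give $\frac1{4L}\leq\frac32C_2a=\frac3{16L}$, which is false. Hence $\delta\gtrsim_dL^{-2}$, and the claim follows from \eqref{eq:delta}.
\end{proof}

\subsection{Logarithmic spirals}\label{subsec:spiral}

Lemma~\ref{lem:scales} spends many points on keeping the scales apart. In the plane, this is unnecessary if the direction turns slowly from one scale to the next. Identify $\RR^2$ with $\mathbb C$. For integers $L\geq3$ and $n\geq L4^L$, set $\omega\coloneqq\pi/L$ and $p\coloneqq4^L/n\leq1/L$. Let $\mu$ assign mass $p4^{-j}$ to the point
\[
x_j\coloneqq2^je^{\mathrm i\omega j},\qquad j=0,\ldots,L-1,
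\]
and the remaining mass to the origin. These masses are multiples of $1/n$, so $\mu$ is an $n$-point cloud.

\begin{proposition}[Chirality of spirals]\label{prop:spiral}
The above cloud satisfies $1-1/\pi-\chi(\mu)\lesssim L^{-2}$.
\end{proposition}

\begin{proof}
Every element of $\mathrm O^-(2)$ is a reflection $\bR_v$ with $v=e^{\mathrm i\varphi}$, and $q_v(z)=-\operatorname{Re}(e^{-2\mathrm i\varphi}z^2)$. Fix $v$. Then $q_v(x_j)=-4^j\cos\psi_j$, where the angles $\psi_j\coloneqq2\omega j-2\varphi$ are equally spaced around the circle. The next lemma, proved in Section~\ref{subsec:certificate_proof}, shows that exchanges between scales contribute only at second order.

\begin{lemma}[Exchanges along the spiral]\label{lem:certificate}
There exist $e_0,\ldots,e_{L-1}\geq0$ with $\frac1L\sum_je_j\lesssim L^{-2}$, such that $q_v(x_j-x_i)_-\leq q_v(x_j)_-+4^je_j$ for all $i<j$.
\end{lemma}

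Set $w(0)=0$ and $w(x_j)=q_v(x_j)_-+4^je_j$. This function is admissible in Lemma~\ref{lem:exchange}(ii). Since $\int q_v(x-m_\mu)\,d\mu=\int q_v\,d\mu-q_v(m_\mu)$, we obtain
\[
h_\mu(\bR_v)\leq p\sum_{j=0}^{L-1}\big((\cos\psi_j)_-+e_j\big)+\|m_\mu\|^2.
\]
The function $\psi\mapsto(\cos\psi)_-$ has mean $1/\pi$, and its $k$-th Fourier coefficient is $O(k^{-2})$. Averaging over $L$ equally spaced angles retains only the frequencies divisible by $L$, so $\frac1L\sum_j(\cos\psi_j)_-=1/\pi+O(L^{-2})$, uniformly in $\varphi$. Moreover, $\|m_\mu\|^2\leq4p^2\leq4p/L$ and $T(\mu)=pL-\|m_\mu\|^2$. Hence $h_\mu(\bR_v)/T(\mu)\leq1/\pi+O(L^{-2})$ for every $v$, and we conclude by \eqref{eq:variational}.
\end{proof}

The largest $L$ with $L4^L\leq n$ is of order $\log n$. This proves the upper bound in Item (2) and completes the proof of Theorem~\ref{thm:rate}.

\section{Concluding Remarks}

We determined the supremum of the chiral index in every dimension, along with that of the continuous chirality measure for unlabeled point sets. Both follow from one inequality for self-couplings with bilinear cost, which is obtained by pairwise exchanges and is saturated by distributions spread over many scales. For planar point clouds, we also found the exact order at which the supremum is approached.

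Several questions remain. The two bounds in Theorem~\ref{thm:rate} do not match for $d\geq3$, and the leading constant in the plane is unknown. The extremal constructions have heavy tails, which \eqref{eq:remainder} shows to be necessary. It would therefore be interesting to find the maximal chirality of convex bodies or of log-concave distributions. Finally, the exchange identity is specific to the quadratic cost, and we do not know the analogue of \eqref{eq:K_intro} for $\W_p$ with $p\neq2$.

\section{Proofs for Section \ref{sec:structure}}\label{sec:proofs_structure}

\subsection{Proof of Lemma \ref{lem:exchange}}

By translation, assume $m_\mu=0$, and write $q=q_\bA$. Both items rest on the identity
\begin{equation}\label{eq:polarization}
\langle x,\bA y\rangle+\langle y,\bA x\rangle=q(x)+q(y)-q(x-y).
\end{equation}
For Item (i), let $\lambda'$ be the restriction of $\lambda$ to $\{q(x-y)<0\}$. Since $q$ is even, $\lambda'$ is symmetric, and both of its marginals equal some $\rho\leq\mu$. Thus $\pi\coloneqq\lambda'+(\mathrm{id},\mathrm{id})_\sharp(\mu-\rho)$ belongs to $\Pi(\mu,\mu)$. By the symmetry of $\lambda'$ and \eqref{eq:polarization},
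\[
\int\langle x,\bA y\rangle\,d\pi=\int q\,d\rho-\frac12\int q(x-y)\,d\lambda'+\int q\,d(\mu-\rho)=\int q\,d\mu+\frac12\int q(x-y)_-\,d\lambda.
\]
For Item (ii), the symmetry of $\bA$ and \eqref{eq:polarization} show that every $\pi\in\Pi(\mu,\mu)$ satisfies
\[
\int\langle x,\bA y\rangle\,d\pi=\int q\,d\mu-\frac12\int q(x-y)\,d\pi\leq\int q\,d\mu+\frac12\int\big(w(x)+w(y)\big)\,d\pi,
\]
and the last term equals $\int w\,d\mu$.\qed

\subsection{Proof of Lemma \ref{lem:anti}}

Assume $m_\mu=0$, and set $s(x)\coloneqq\hat x-\int\hat y\,d\mu(y)$. Since $\|s\|\leq2$ and $\int s\,d\mu=0$, the measure
\[
d\pi(x,y)\coloneqq\Big(1-\frac14\langle s(x),s(y)\rangle\Big)\,d\mu\otimes\mu(x,y)
\]
belongs to $\Pi(\mu,\mu)$. The matrix $\bB\coloneqq\int x\,s(x)^\intercal d\mu=\int x\,\hat x^\intercal d\mu$ has trace $M_1(\mu)$. Therefore
\[
h_\mu(-\bI)\geq-\int\langle x,y\rangle\,d\pi=\frac14\|\bB\|_\F^2\geq\frac{M_1(\mu)^2}{4d},
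\]
where the last step is the Cauchy--Schwarz inequality.\qed

\subsection{Proof of Lemma \ref{lem:scales}}

We first discretize $\nu$. Let $\theta_1,\ldots,\theta_N$ be independent with law $\nu$, and let $\varepsilon_1,\ldots,\varepsilon_N$ be independent random signs. The symmetrization and contraction inequalities \cite[Lemmas 26.2 and 26.9]{shalev2014} state that, for a uniformly bounded class of continuous functions $f$ and a 1-Lipschitz $\phi:\RR\to\RR$,
\[
\EE\sup_f\Big(\frac1N\sum_j\phi(f(\theta_j))-\int\phi(f)\,d\nu\Big)\leq\frac2N\,\EE\sup_f\sum_j\varepsilon_jf(\theta_j).
\]
Take $\phi(t)=t_+$ and $f=q_\bQ$, $\bQ\in\Od$. As $\|\bQ\|_\F=\sqrt d$, the right-hand side is at most $\frac{2\sqrt d}N\,\EE\|\sum_j\varepsilon_j\theta_j\theta_j^\intercal\|_\F\leq2\sqrt{d/N}$. We may thus fix $\theta_1,\ldots,\theta_N$ such that
\[
G(\bQ)\coloneqq\frac1N\sum_{j=1}^Nq_\bQ(\theta_j)_+\leq\int q_\bQ(\theta)_+\,d\nu+2\sqrt{\frac dN},\qquad\forall\bQ\in\Od.
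\]

Set $r=N+1$ and $p=r^{2N}/n\leq1$. Let $\mu$ assign mass $pr^{-2j}$ to $x_j=r^j\theta_j$, for $j=1,\ldots,N$, and the remaining mass to the origin. This is an $n$-point cloud with
\[
\|m_\mu\|\leq p/N,\qquad T(\mu)=pN-\|m_\mu\|^2\geq pN(1-N^{-2}).
\]
Any $\pi\in\Pi(\mu,\mu)$ gives the pair $(x_i,x_j)$ mass at most $pr^{-2\max\{i,j\}}$. Hence, for $\bQ\in\Od$,
\[
\int\langle x,\bQ y\rangle\,d\pi\leq p\sum_jq_\bQ(\theta_j)_++p\sum_{i\neq j}r^{-|i-j|}\leq pN\Big(G(\bQ)+\frac2N\Big).
\]
Centering changes the left-hand side by $-q_\bQ(m_\mu)\leq\|m_\mu\|^2\leq pN\cdot N^{-2}$. Since $0\leq G(\bQ)\leq1$ and $N\geq2$, we conclude that
\[
\frac{h_\mu(\bQ)}{T(\mu)}\leq\frac{G(\bQ)+2N^{-1}+N^{-2}}{1-N^{-2}}\leq G(\bQ)+\frac2{N-1}\leq G(\bQ)+\frac4N,
\]
as required.\qed

\section{Auxiliary Proofs for Section \ref{sec:rate}}\label{sec:proofs_rate}

\subsection{Proof of Lemma \ref{lem:angle}}\label{subsec:angle_proof}

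By homogeneity and orthogonal invariance, we may place both points in the plane of the first two coordinates, with
\[
x=(1,0),\qquad y=r(\cos a,-\sin a),\qquad r\in[\tfrac12,1],\quad a\in(0,\pi].
\]
The case $a=0$ is trivial. Since $\|\hat x-\hat y\|\leq a$, it suffices to prove $\Psi(x,y)\gtrsim_da^2$.

\medskip\noindent\underline{Large angles.} For $a<\pi$, the planar vector $v=(1,1)/\sqrt2$ has $q_v(z)=-2z_1z_2$ on the plane, which gives
\[
\Phi_v(x,y)=2r\sin a\,\big(1-r(\cos a)_+\big)>0.
\]
For $a=\pi$, the choice $v=x$ gives $\Phi_v(x,y)=2r>0$. As $\Phi_v(x,y)$ is jointly continuous, $\Psi(x,y)$ is a positive continuous function of $(r,a)$. It is thus bounded away from zero on the compact set $[\frac12,1]\times[\frac\pi{12},\pi]$.

\medskip\noindent\underline{Small angles.} Let $a\leq\pi/12$. Write $x-y=\ell(\cos b,\sin b)$ with $\ell>0$, so that $b\in(0,\frac\pi2)$ and $\ell\sin b=r\sin a$. Let $\varrho(\cos\varphi,\sin\varphi)$ be the projection of $v\sim\sigma$ onto the plane. The angle $\varphi$ is uniform and independent of $\varrho$, and the event $\{\varrho^2\geq\frac34\}$ has positive probability depending only on $d$. On this event, define $\beta\in[\frac\pi6,\frac\pi4]$ by $2\varrho^2\cos^2\beta=1$. A nonzero planar vector then has $q_v<0$ exactly when its polar angle lies in $(\varphi-\beta,\varphi+\beta)$ modulo $\pi$.

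Set $b'=\min\{b,\frac\pi6\}$, and suppose that $\varphi=b+\beta-t$ for some $t\in[b'/2,b']$. Then $0\leq b-t\leq\frac{5\pi}{12}$, so
\[
(\varphi-\beta,\varphi+\beta)=(b-t,\,b-t+2\beta)\subset(0,\tfrac{11\pi}{12})\subset(0,\pi-a).
\]
The polar angles of $x$ and $y$ are $0$ and $\pi-a$ modulo $\pi$, so $q_v(x)\geq0$ and $q_v(y)\geq0$. Since $2\beta-t\in[\frac\pi6,\frac\pi2]$, it follows that
\[
\Phi_v(x,y)\geq-q_v(x-y)=2\varrho^2\ell^2\big(\cos^2(\beta-t)-\cos^2\beta\big)=2\varrho^2\ell^2\sin t\,\sin(2\beta-t)\gtrsim\ell^2b'.
\]
The set of such $v$ has $\sigma$-measure $\gtrsim_db'$, and $b'\geq b/3$. Hence $\Psi(x,y)\gtrsim_d\ell^2b^2\geq r^2\sin^2a\gtrsim a^2$.\qed

\subsection{Proof of Lemma \ref{lem:spread}}\label{subsec:spread_proof}

We compare two estimates on the second difference of $F(v)=\int q_v(\theta)_+\,d\nu(\theta)$ along a random great circle. Let $(v,\xi)$ be a uniformly random orthonormal pair and set $v_t=v\cos t+\xi\sin t$, so that $v_t\sim\sigma$ for each $t$. For $\theta\in\Sd$, the function $f_\theta(t)\coloneqq q_{v_t}(\theta)$ is a constant plus a sinusoid of frequency $2$ and amplitude at most $1$. Thus $|f_\theta''|\leq4$, and $t\mapsto f_\theta(t)_++2t^2$ is convex, being the maximum of two convex functions. With $\tau\coloneqq16a$, we therefore have
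\[
k(\theta)\coloneqq f_\theta(\tau)_++f_\theta(-\tau)_+-2f_\theta(0)_++4\tau^2\geq0.
\]

\medskip\noindent\underline{Upper bound.} The function $u(t)\coloneqq\kappa_d+\delta-F(v_t)$ is nonnegative, and $u(t)-2t^2$ is concave on $\RR$. For each $s$, there is thus $g\in\RR$ with
\[
0\leq u(t)\leq u(s)+g(t-s)+2(t-s)^2,\qquad\forall t\in\RR.
\]
Minimizing the right-hand side over $t$ shows that $g^2\leq8u(s)$. Taking $s=\pm\tau$ and $t=0$, we obtain
\[
0\leq\int k\,d\nu=2u(0)-u(\tau)-u(-\tau)+4\tau^2\leq\tau\sqrt{8u(\tau)}+\tau\sqrt{8u(-\tau)}+8\tau^2.
\]
By \eqref{eq:averages}, $\EE\,u(\pm\tau)=\delta$. Consequently,
\begin{equation}\label{eq:k_upper}
\EE\Big(\int k\,d\nu\Big)^2\lesssim a^2\delta+a^4.
\end{equation}

\medskip\noindent\underline{Lower bound.} Fix $(\theta,\theta')\in D_a$ and consider the event $E\coloneqq\{|f_\theta(0)|\leq a,\ |f_\theta'(0)|\geq1\}$. On $E$, Taylor's formula gives $\max\{f_\theta(\tau),f_\theta(-\tau)\}\geq\tau-a-2\tau^2$. Since $|f_\theta-f_{\theta'}|\leq4a$ everywhere, on $E$ we have
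\[
\min\{k(\theta),k(\theta')\}\geq(\tau-5a-2\tau^2)-10a+4\tau^2\geq a.
\]

To estimate $\PP(E)$, write $S=\langle\theta,v\rangle$ and $\langle\theta,\xi\rangle=\sqrt{1-S^2}\,Z$. The variable $Z$ is independent of $S$ and is distributed as a coordinate of a uniform point on $\mathbb S^{d-2}$. We have $f_\theta(0)=1-2S^2$ and $|f_\theta'(0)|=2\sqrt{1-f_\theta(0)^2}\,|Z|$. As $a\leq\frac12$,
\[
\PP(E)\geq\PP\big(|1-2S^2|\leq a\big)\,\PP\big(|Z|\geq1/\sqrt3\big)\gtrsim_da,
\]
because the density of $S$ is bounded away from zero on $[\frac12,\frac{\sqrt3}2]$. Thus $\EE[k(\theta)k(\theta')]\gtrsim_da^3$ on $D_a$, and the nonnegativity of $k$ implies
\[
\EE\Big(\int k\,d\nu\Big)^2\gtrsim_da^3\,\nu\otimes\nu(D_a).
\]
Comparing with \eqref{eq:k_upper} proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:certificate}}\label{subsec:certificate_proof}

Define
\[
e_j\coloneqq3\cdot2^{-L/3}+\sum_{k\geq1}2^{-k}\Big(2\omega k-\frac12|\cos\psi_j|\Big)_+.
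\]
For $i<j$, set $k=j-i$, $r=2^{-k}\leq\frac12$, and $t=\omega k$. Then $x_j-x_i=x_j(1-re^{-\mathrm it})$, so the required inequality follows from
\begin{equation}\label{eq:certificate}
\operatorname{Re}\big(e^{\mathrm i\psi_j}(1-re^{-\mathrm it})^2\big)\leq(\cos\psi_j)_++e_j.
\end{equation}
If $k>L/3$, this holds because $|(1-re^{-\mathrm it})^2-1|\leq3r\leq3\cdot2^{-L/3}$. Otherwise $t\leq\pi/3$, and we write $(1-re^{-\mathrm it})^2=\alpha+\mathrm i\beta$. Here
\begin{gather*}
|\beta|=2r\sin t\,(1-r\cos t)\leq2rt,\qquad\alpha\leq(1-r\cos t)^2\leq1-\frac r2,\\
\alpha=(1-r)^2+2r(1-\cos t)\big(1-r(1+\cos t)\big)\geq\frac14\geq\frac r2.
\end{gather*}
The two bounds on $\alpha$ give $\alpha\cos\psi_j\leq(\cos\psi_j)_+-\frac r2|\cos\psi_j|$, for either sign of $\cos\psi_j$. The left-hand side of \eqref{eq:certificate} is therefore at most $(\cos\psi_j)_++r(2t-\frac12|\cos\psi_j|)$, which proves \eqref{eq:certificate}.

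It remains to bound the average of the $e_j$. The $k$-th term in the series is at most $2^{-k}\cdot2\omega k$, and it vanishes unless $|\cos\psi_j|<4\omega k$. This condition confines $\psi_j$ to two arcs, each of length at most $4\pi\omega k$. Since the angles $\psi_j$ are $2\omega$ apart, it holds for at most $2(2\pi k+1)\leq15k$ indices $j$. Hence
\[
\frac1L\sum_{j=0}^{L-1}e_j\leq3\cdot2^{-L/3}+\frac{30\omega}L\sum_{k\geq1}2^{-k}k^2=3\cdot2^{-L/3}+\frac{180\pi}{L^2}\lesssim\frac1{L^2},
\]
as claimed.\qed

\begin{thebibliography}{99}

\bibitem{alvarez2019}
D.~Alvarez-Melis, S.~Jegelka, and T.~S. Jaakkola.
Towards optimal transport with global invariances.
In \emph{Proceedings of AISTATS}, 2019.

\bibitem{buda1992}
A.~B. Buda, T.~Auf der Heyde, and K.~Mislow.
On quantifying chirality.
\emph{Angew. Chem. Int. Ed. Engl.}, 31:989--1007, 1992.

\bibitem{coppersmith2005}
D.~Coppersmith and M.~Petitjean.
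About the optimal density associated to the chiral index of a sample from a bivariate distribution.
\emph{C. R. Math. Acad. Sci. Paris}, 340(8):599--604, 2005.

\bibitem{grave2019}
E.~Grave, A.~Joulin, and Q.~Berthet.
Unsupervised alignment of embeddings with Wasserstein Procrustes.
In \emph{Proceedings of AISTATS}, 2019.

\bibitem{petitjean2002}
M.~Petitjean.
Chiral mixtures.
\emph{J. Math. Phys.}, 43(8):4147--4157, 2002.

\bibitem{petitjean2003}
M.~Petitjean.
Chirality and symmetry measures: a transdisciplinary review.
\emph{Entropy}, 5(3):271--312, 2003.

\bibitem{petitjean2006}
M.~Petitjean.
\`A propos de la r\'ef\'erence achirale.
\emph{C. R. Chimie}, 9:1249--1251, 2006.

\bibitem{petitjean2008}
M.~Petitjean.
About the upper bound of the chiral index of multivariate distributions.
\emph{AIP Conf. Proc.}, 1073:61--66, 2008.

\bibitem{petitjean2020}
M.~Petitjean.
Tables of quantiles of the distribution of the empirical chiral index in the case of the uniform law and in the case of the normal law.
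arXiv:2005.09960, 2020.

\bibitem{shalev2014}
S.~Shalev-Shwartz and S.~Ben-David.
\emph{Understanding Machine Learning: From Theory to Algorithms}.
Cambridge University Press, 2014.

\bibitem{soubrier2026}
C.~Soubrier, G.~Woollard, A.~Warren, and K.~Dao Duc.
Beyond Procrustes distances: a multilinear Gromov-Wasserstein distance capturing chirality.
arXiv:2608.27774, 2026.

\bibitem{villani2009}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem{zabrodsky1995}
H.~Zabrodsky and D.~Avnir.
Continuous symmetry measures. 4. Chirality.
\emph{J. Am. Chem. Soc.}, 117:462--473, 1995.

\bibitem{zabrodsky1992}
H.~Zabrodsky, S.~Peleg, and D.~Avnir.
Continuous symmetry measures.
\emph{J. Am. Chem. Soc.}, 114:7843--7851, 1992.

\end{thebibliography}

\end{document}
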